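\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Orbital stability of kinks by completing the square]{\bf Orbital stability of kinks \\ in the NLS equation by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Holmer, Kevrekidis, and Pelinovsky proved that the kink of the cubic--quintic NLS equation is orbitally stable in a weighted distance. We give a short proof of their theorem that uses only integration by parts and the Cauchy--Schwarz inequality, together with energy conservation. The excess energy is the squared $L^2$ norm of the defect in a first-order equation. Once the phase and position are fixed at one point, this defect controls the distance to the kink on both half-lines. No spectral theory, implicit function theorem, or continuation in time is needed. The constants are explicit, the parameter of the weight is arbitrary, and the argument applies to every pair of competing powers.
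\end{abstract}

\maketitle

\section{Introduction}
\label{sec-1}

\subsection{Background and motivations}
\label{sec-1-1}

Nonlinear Schr\"odinger (NLS) equations with one focusing and one defocusing term describe light in cubic--quintic media and droplets in ultracold gases \cite{Mistakidis,Petrov}. At one particular frequency, the vacuum and a state of constant nonzero density have the same energy, and a stationary kink joins them. The phase of a perturbation can drift slowly along the nonzero background at almost no cost in energy. For this reason, the energy does not control the $H^1$ distance to the orbit of the kink.

The same difficulty occurs for black solitons, whose orbital stability was proved in \cite{BGSS} and, in a distance with an exponential weight, in \cite{GS}. Holmer, Kevrekidis, and Pelinovsky \cite{HKP} adapted the weighted distance to the kink and proved its orbital stability. The persistence of kinks in external potentials was then studied in \cite{KP}. To our knowledge, \cite{HKP} contains the only previous proof of the stability theorem. The purpose of this paper is to give an elementary one.

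\subsection{Main result}
\label{sec-1-2}

In the normalization of \cite{HKP}, the cubic--quintic NLS equation reads
\begin{equation}
\label{NLS}
i \psi_t = \psi_{xx} - \psi + 4 |\psi|^2 \psi - 3 |\psi|^4 \psi.
\end{equation}
Its energy and its energy space are
\[
E(\psi) = \int_{\R} \left[ |\psi'|^2 + |\psi|^2 (1 - |\psi|^2)^2 \right] dx, \qquad
\mathcal{E} = \{ \psi \in H^1_{\rm loc}(\R) : \; E(\psi) < \infty \}.
\]
Each $\psi_0 \in \mathcal{E}$ generates a unique solution $\psi \in C^0(\R,\mathcal{E})$, and this solution satisfies
\begin{equation}
\label{flow}
E(\psi(t)) = E(\psi_0), \qquad \psi(t) - \psi_0 \in H^1(\R), \qquad t \in \R.
\end{equation}
These standard facts are all that we use about the time evolution. Appendix \ref{app} contains their proof.

The kink is the stationary solution
\begin{equation}
\label{kink}
\phi(x) = (1 + e^{-2x})^{-1/2}, \qquad \phi' = (1-\phi^2) \phi.
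\end{equation}
For $R \in \R$, define the weight
\begin{equation}
\label{weight}
W_R(x) = \min\left\{ 1, \frac{1-\phi^2(x)}{1-\phi^2(R)} \right\}, \qquad \text{so that} \quad 1 - \phi^2 \leq W_R \leq 1.
\end{equation}
It equals $1$ on $(-\infty,R]$ and decays exponentially at $+\infty$. The squared distance introduced in \cite{HKP} is
\begin{equation}
\label{distance}
\rho_R(\psi,\phi) = \int_{\R} \left[ |\psi' - \phi'|^2 + W_R |\psi - \phi|^2 \right] dx + \int_R^{\infty} \left( |\psi|^2 - \phi^2 \right)^2 dx.
\end{equation}
We prove the following form of the stability theorem.

\begin{theorem}
\label{th-main}
For every $R \in \R$, there is $C_R > 0$ with the following property. If $\psi_0 \in \mathcal{E}$ and $\rho_R(\psi_0,\phi) \leq 10^{-5}$, then the solution $\psi \in C^0(\R,\mathcal{E})$ of \eqref{NLS} with $\psi(0) = \psi_0$ satisfies
\begin{equation}
\label{bound-main}
\inf_{\alpha,\beta \in \R} \rho_R\left(e^{i \alpha} \psi(t,\cdot + \beta),\phi \right) \leq C_R \, \rho_R(\psi_0,\phi), \qquad t \in \R.
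\end{equation}
\end{theorem}

Given $\epsilon > 0$, put $\delta^2 = \min\{10^{-5}, \epsilon^2/C_R\}$. Then $\rho_R(\psi_0,\phi) \leq \delta^2$ keeps the left side of \eqref{bound-main} below $\epsilon^2$ for all times. This is the conclusion of \cite[Theorem 1]{HKP}, where $R$ is taken sufficiently large with $\phi^2(R) > 2/3$. The constant $C_R$ is explicit, and $C_R = \mathcal{O}(R^2)$ as $R \to +\infty$.

\subsection{Methodology and organization of the paper}
\label{sec-1-3}

The proof in \cite{HKP} expands the energy about $\phi$, with different expansions on the two sides of $R$. Coercivity of the quadratic part comes from two weighted eigenvalue problems. One of these has a discontinuous potential and requires a sign condition on a resolvent, which is proved for large $R$ and checked numerically otherwise. The orthogonality conditions are then imposed by the inverse function theorem, and the higher-order terms are absorbed by a continuation argument in time.

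We do not expand the energy. For every $\psi$ with the same limits of the modulus as the kink, $E(\psi) - E(\phi)$ is the squared $L^2$ norm of the defect
\begin{equation}
\label{defect}
f = \psi' - (1-|\psi|^2) \psi.
\end{equation}
We use the two symmetries to make $\psi$ and $\phi$ agree at the first point where $|\psi| = 1/2$. To the left of this point, the cubic term in \eqref{defect} has Lipschitz constant $3/4$ and is absorbed by the linear part. To the right, we write $f$ in terms of $\psi/\phi$ and expand the square once more; the cross term is again an exact derivative. Neither estimate assumes that $\psi$ is close to $\phi$, which is why no continuation argument is needed.

Several ingredients are classical. Completing the square in the energy is the device of Bogomolny \cite{Bogomolny} and of Modica and Mortola \cite{MM}. It was applied to the Bloch wall, a complex-valued kink, in \cite{WB}. For real-valued transition layers, orbital stability goes back to \cite{HPW}, and the first-order defect has been combined with ODE arguments to obtain closeness to the layer, for example in \cite[Appendix]{BSW}. Dividing by a positive solution is the substitution of Lassoued and Mironescu \cite{LM}. The variable $|\psi|^2 - \phi^2$ and the weighted distance are taken from \cite{GS,HKP}. What we add is the pair of half-line estimates in Lemmas \ref{lem-left} and \ref{lem-right}, which replace the spectral and modulation analysis.

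Section \ref{sec-2} contains the whole proof of Theorem \ref{th-main}. Section \ref{sec-3} carries it over to general competing powers, and Appendix \ref{app} treats the initial-value problem.

\section{Proof of the orbital stability of kinks}
\label{sec-2}

For $\psi \in \mathcal{E}$, we define $f \in L^2(\R)$ by \eqref{defect} and write
\[
w = \psi - \phi, \qquad \eta = |\psi|^2 - \phi^2.
\]

\subsection{Factorization of the energy}
\label{sec-2-1}

We work in the class
\[
\mathcal{K} = \left\{ \psi \in \mathcal{E} : \;\; \lim_{x \to -\infty} |\psi(x)| = 0, \;\; \lim_{x \to +\infty} |\psi(x)| = 1 \right\}.
\]

\begin{lemma}
\label{lem-square}
If $\psi \in \mathcal{K}$, then $E(\psi) - E(\phi) = \| f \|^2_{L^2(\R)}$. Moreover, $E(\phi) = \frac12$.
\end{lemma}

\begin{proof}
Expanding $|f|^2$ gives
\[
|\psi'|^2 + |\psi|^2 (1-|\psi|^2)^2 = |f|^2 - \tfrac12 \left[ (1-|\psi|^2)^2 \right]'.
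\]
Hence $E(\psi) = \| f \|_{L^2(\R)}^2 + \frac12$. For $\psi = \phi$, we have $f = 0$ by \eqref{kink}.
\end{proof}

\subsection{Coercivity estimates}
\label{sec-2-2}

Let $a = -\frac12 \ln 3$, so that $\phi(a) = \frac12$. We estimate the perturbation on each side of $a$.

\begin{lemma}
\label{lem-left}
If $\psi \in \mathcal{E}$, $\psi(a) = \frac12$, and $|\psi| \leq \frac12$ on $I = (-\infty,a)$, then
\begin{equation}
\label{bound-left}
\int_{-\infty}^a \left[ |w'|^2 + W_R |w|^2 + \eta^2 \right] dx \leq 32 \int_{-\infty}^a |f|^2 dx.
\end{equation}
\end{lemma}

\begin{proof}
On $I$ we have $|\psi| \leq \frac43 |\psi| (1-|\psi|^2)$, so that $w \in H^1(I)$. Since $w$ vanishes at $a$ and at $-\infty$,
\[
\| w' - w \|_{L^2(I)}^2 = \| w' \|_{L^2(I)}^2 + \| w \|_{L^2(I)}^2 = \| w \|^2_{H^1(I)}.
\]
Subtracting \eqref{kink} from \eqref{defect} gives $w' - w = f - (|\psi|^2 \psi - \phi^3)$. The differential of $\zeta \mapsto |\zeta|^2 \zeta$ has norm $3 |\zeta|^2 \leq \frac34$ on the disc $|\zeta| \leq \frac12$, which contains the values of both $\psi$ and $\phi$ on $I$. Therefore,
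\[
\| w \|_{H^1(I)} \leq \| f \|_{L^2(I)} + \tfrac34 \| w \|_{L^2(I)},
\]
and so $\| w \|_{H^1(I)} \leq 4 \| f \|_{L^2(I)}$. The bound \eqref{bound-left} follows because $W_R \leq 1$ and $|\eta| \leq (|\psi| + \phi) |w| \leq |w|$ on $I$.
\end{proof}

On the other half-line, the weight enters through the finite number
\[
M_R = \int_a^{\infty} (x-a) W_R(x) \, dx.
\]

\begin{lemma}
\label{lem-right}
If $\psi \in \mathcal{E}$, $\psi(a) = \frac12$, and $\sigma^2 := \int_a^{\infty} |f|^2 dx \leq \frac{1}{128}$, then
\begin{equation}
\label{bound-right}
\int_a^{\infty} \left[ |w'|^2 + W_R |w|^2 + \eta^2 \right] dx \leq (64 + 48 M_R) \, \sigma^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $z = \psi/\phi$ and $h = |z|^2 - 1$, so that $z(a) = 1$ and $h(a) = 0$. By \eqref{kink}, we have $f = \phi z' + \phi^3 h z$. Since $h' = 2 \re (\bar{z} z')$, this yields
\begin{equation}
\label{key}
\frac{|f|^2}{\phi^4} = \frac{|z'|^2}{\phi^2} + \phi^2 h^2 |z|^2 + \frac12 (h^2)'.
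\end{equation}
We integrate from $a$ and use $\frac12 \leq \phi \leq 1$ to get
\begin{equation}
\label{key-integrated}
\frac12 h^2(x) + \int_a^x \left[ |z'|^2 + \phi^2 h^2 |z|^2 \right] dy \leq 16 \sigma^2, \qquad x \geq a.
\end{equation}
Each of the three terms in \eqref{bound-right} is controlled by \eqref{key-integrated}.

First, $h^2 \leq 32 \sigma^2 \leq \frac14$, so that $|z|^2 \geq \frac12$. Hence $\eta^2 = \phi^4 h^2 \leq 2 \phi^2 h^2 |z|^2$, and
\[
\int_a^{\infty} \eta^2 dx \leq 32 \sigma^2.
\]
Next, $w = \phi (z-1)$, and the Cauchy--Schwarz inequality gives $|z(x) - 1|^2 \leq 16 \sigma^2 (x-a)$. Hence
\[
\int_a^{\infty} W_R |w|^2 dx \leq 16 M_R \sigma^2.
\]
Finally, $w' = \phi z' + (1-\phi^2) w$, so that $|w'|^2 \leq 2 |z'|^2 + 2 W_R |w|^2$ by \eqref{weight}. Hence
\[
\int_a^{\infty} |w'|^2 dx \leq (32 + 32 M_R) \sigma^2.
\]
The sum of the three bounds is \eqref{bound-right}.
\end{proof}

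\subsection{Energy near the kink}
\label{sec-2-3}

It remains to check that the initial data belong to $\mathcal{K}$ and have small excess energy.

\begin{proposition}
\label{prop-upper}
If $\psi \in \mathcal{E}$ and $\rho := \rho_R(\psi,\phi) \leq 1$, then $\psi \in \mathcal{K}$ and $E(\psi) - E(\phi) \leq 484 \rho$.
\end{proposition}

\begin{proof}
Every $x$ lies in a unit interval contained in $(-\infty,R]$ or in $[R,\infty)$. The integral of $|w|^2$ or of $\eta^2$ over this interval is at most $1$, so the interval contains a point where $|\psi| \leq 2$. Since $\| \phi' \|^2_{L^2} = \frac12 E(\phi) = \frac14$, we have $\| \psi' \|_{L^2} \leq \frac32$, and therefore $|\psi(x)| \leq 4$.

It follows that $|\eta| \leq 5 |w|$. Using this on $(-\infty,R)$, we get $\| \eta \|^2_{L^2(\R)} \leq 25 \rho$. Also $\eta' = 2 \re(\bar{\psi} \psi') - 2 \phi \phi' \in L^2(\R)$. Thus $\eta$ vanishes at $\pm \infty$, which means that $\psi \in \mathcal{K}$. Finally, the identity
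\[
f = w' - (1-\phi^2) w + \eta \psi
\]
and \eqref{weight} give $\| f \|_{L^2(\R)} \leq (1 + 1 + 20) \sqrt{\rho}$, and Lemma \ref{lem-square} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}
\label{sec-2-4}

Fix $t \in \R$. By Proposition \ref{prop-upper}, $\psi_0 \in \mathcal{K}$. Functions in $H^1(\R)$ vanish at infinity, so \eqref{flow} shows that $\psi(t) \in \mathcal{K}$ as well. In particular, there is a smallest $x_* \in \R$ with $|\psi(t,x_*)| = \frac12$. Set $\beta = x_* - a$, and choose $\alpha$ such that $e^{i \alpha} \psi(t,x_*) = \frac12$.

The function $\tilde{\psi} = e^{i \alpha} \psi(t,\cdot + \beta)$ belongs to $\mathcal{K}$, equals $\frac12$ at $a$, and satisfies $|\tilde{\psi}| \leq \frac12$ on $(-\infty,a)$. By Lemma \ref{lem-square}, energy conservation, and Proposition \ref{prop-upper}, its defect $\tilde{f}$ satisfies
\[
\| \tilde{f} \|^2_{L^2(\R)} = E(\psi_0) - E(\phi) \leq 484 \, \rho_R(\psi_0,\phi) \leq \tfrac{1}{128}.
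\]
Lemmas \ref{lem-left} and \ref{lem-right} therefore apply to $\tilde{\psi}$. Adding their conclusions, we obtain
\[
\rho_R(\tilde{\psi},\phi) \leq (64 + 48 M_R) \| \tilde{f} \|^2_{L^2(\R)} \leq 484 \, (64 + 48 M_R) \, \rho_R(\psi_0,\phi).
\]
This is \eqref{bound-main} with $C_R = 484 \, (64 + 48 M_R)$. \qed

\section{Generalization for competing powers}
\label{sec-3}

For $0 < p < q$, consider the equation
\begin{equation}
\label{NLS-power}
i \psi_t = \psi_{xx} - \psi + \frac{q (p+2)}{2 (q-p)} |\psi|^p \psi - \frac{p(q+2)}{2(q-p)} |\psi|^q \psi.
\end{equation}
The range $2 \leq p < q$ is discussed in \cite[Section 4]{HKP}. The larger range considered here includes the quadratic--cubic droplet model of \cite{Petrov}, for which $(p,q) = (1,2)$. The energy is
\[
E(\psi) = \int_{\R} \left[ |\psi'|^2 + |\psi|^2 g^2(|\psi|) \right] dx,
\]
where
\[
g(r) = \operatorname{sgn}(1-r) \sqrt{G(r)}, \qquad G(r) = \frac{q(1 - r^p) - p (1 - r^q)}{q-p}.
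\]
For $(p,q) = (2,4)$, we recover \eqref{NLS} and $g(r) = 1 - r^2$. In general, $G(0) = 1$, $G(1) = 0$, $G'(r) = \frac{pq}{q-p} (r^{q-1} - r^{p-1})$, and $G''(1) = pq$. It follows that $g \in C^0[0,\infty) \cap C^1(0,\infty)$ and
\begin{equation}
\label{g-properties}
g(0) = 1, \qquad g(1) = 0, \qquad g' < 0, \qquad \lim_{r \to 0} r g'(r) = 0.
\end{equation}
In particular, $\zeta \mapsto g(|\zeta|) \zeta$ is a $C^1$ map of $\C = \R^2$ whose differential at $0$ is the identity.

The kink $\phi$ is a fixed solution of $\phi' = g(\phi) \phi$ with values in $(0,1)$. By \eqref{g-properties}, it approaches $0$ and $1$ exponentially fast, and $0 < g(\phi) \leq C (1-\phi^2)$. We define $\mathcal{E}$, $\mathcal{K}$, $W_R$, and $\rho_R$ as before, with the new $E$ and $\phi$.

\begin{theorem}
\label{th-power}
For every $0 < p < q$ and $R \in \R$, there are $\delta_0, C_R > 0$ such that \eqref{bound-main} holds for every solution $\psi \in C^0(\R,\mathcal{E})$ of \eqref{NLS-power} with $\rho_R(\psi_0,\phi) \leq \delta_0^2$.
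\end{theorem}

\begin{proof}
We go through the steps of Section \ref{sec-2} with $f = \psi' - g(|\psi|) \psi$. The cross term in $|f|^2$ is $-g(|\psi|) (|\psi|^2)'$, so that $E(\psi) = \| f \|_{L^2}^2 + \int_0^1 g(\sqrt{s}) \, ds$ on $\mathcal{K}$. This gives the identity of Lemma \ref{lem-square}.

Choose $\kappa \in (0,\frac12]$ such that $\zeta \mapsto (1 - g(|\zeta|)) \zeta$ has Lipschitz constant at most $\frac34$ on the disc $|\zeta| \leq \kappa$, and define $a$ by $\phi(a) = \kappa$. Then $g \geq \frac14$ on $[0,\kappa]$. Lemma \ref{lem-left} and its proof remain valid, with $\kappa$ in place of $\frac12$ and with this map in place of $|\zeta|^2 \zeta$.

For Lemma \ref{lem-right}, assume that $\psi(a) = \kappa$ and $E(\psi) \leq E(\phi) + 1$. By \eqref{apriori} below, $|\psi|$ is bounded by a constant depending only on $p$ and $q$. By \eqref{g-properties}, the function
\[
m(s,r) = s^2 \, \frac{g(s) - g(r)}{r^2 - s^2}
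\]
extends across $r = s$ to a continuous positive function on $(0,1] \times [0,\infty)$. Hence $\mu = m(\phi,|\psi|)$ lies between two fixed positive constants on $[a,\infty)$. With $z$ and $h$ as before, we have $f = \phi (z' + \mu h z)$, and \eqref{key} becomes
\[
\frac{|f|^2}{\mu \phi^2} = \frac{|z'|^2}{\mu} + \mu h^2 |z|^2 + \frac12 (h^2)'.
\]
This gives \eqref{key-integrated} with $C \sigma^2$ on the right side. If $\sigma$ is small, the three bounds that follow \eqref{key-integrated} hold with other constants, where we now use $w' = \phi z' + g(\phi) w$ and $g(\phi) \leq C W_R$.

The argument of Proposition \ref{prop-upper} shows that $\rho_R(\psi,\phi) \leq 1$ implies $|\psi| \leq 3 + \| \phi' \|_{L^2}$ and $\psi \in \mathcal{K}$. On $(-\infty,R)$, we have $|f| \leq |w'| + C |w|$ because $g(|\zeta|) \zeta$ is locally Lipschitz. On $(R,\infty)$, we have $f = w' - g(\phi) w + \mu \phi^{-2} \eta \psi$, and $\mu \phi^{-2}$ is bounded. Thus $E(\psi) - E(\phi) = \| f \|^2_{L^2} \leq C \rho_R(\psi,\phi)$.

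Since \eqref{flow} also holds for \eqref{NLS-power}, the argument of Section \ref{sec-2-4} applies at the level $\kappa$ once $\delta_0$ is small enough.
\end{proof}

\appendix

\section{Proof of the well-posedness in $\mathcal{E}$}
\label{app}

We prove existence, uniqueness, and \eqref{flow} for \eqref{NLS-power}, which includes \eqref{NLS}. The arguments are standard. The contraction is that of Kato \cite{Kato}, and energy conservation is derived from the integral equation as in \cite{Ozawa}. An approach through Zhidkov spaces \cite{Zhidkov} is given in \cite[Appendix A]{HKP}.

We give $\mathcal{E}$ the topology of convergence of $\psi$ in $L^{\infty}$ and of $\psi'$ and $g(|\psi|) \psi$ in $L^2$. Uniqueness will be proved among all continuous distributional solutions with locally bounded energy, so the precise choice of topology does not matter.

Write the equation as $i \psi_t = \psi_{xx} - N(\psi)$. The map $N$ is $C^1$ on $\C = \R^2$, and $2N$ is the gradient of $V(\zeta) = |\zeta|^2 g^2(|\zeta|)$. Since $N(\zeta) = (g(r) + r g'(r)) g(r) \zeta$ with $r = |\zeta|$, we have $|N|^2 \leq C V$ on bounded sets. For $\psi \in \mathcal{E}$, every unit interval contains a point where $V(\psi) \leq E(\psi)$. As $V(\zeta) \to \infty$ for $|\zeta| \to \infty$ and $\| \psi' \|^2_{L^2} \leq E(\psi)$, there is a nondecreasing function $K$ such that
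\begin{equation}
\label{apriori}
\| \psi \|_{L^{\infty}} + \| N(\psi) \|_{H^1} \leq K(E(\psi)).
\end{equation}

\emph{Local existence.} Let $\Phi$ be the convolution of $\psi_0$ with a smooth, compactly supported function of integral one. Then $u_0 = \psi_0 - \Phi$ and $\Phi''$ belong to $H^1$. Since $g(|\zeta|) \zeta$ is locally Lipschitz, $u \mapsto \Phi + u$ maps $H^1$ continuously into $\mathcal{E}$. For $u = \psi - \Phi$, the equation takes the form
\begin{equation}
\label{Duhamel}
u(t) = e^{-i t \partial_x^2} u_0 - i \int_0^t e^{-i (t-s) \partial_x^2} F(u(s)) \, ds, \qquad F(u) = \Phi'' - N(\Phi + u).
\end{equation}
The map $F : H^1 \to H^1$ is continuous. On bounded subsets of $H^1$, it is bounded in $H^1$ and Lipschitz for the $L^2$ norm. Consider the closed subset of $C^0([-T,T],L^2)$ on which $\sup_t \| u(t) \|_{H^1} \leq \| u_0 \|_{H^1} + 1$. The right side of \eqref{Duhamel} is a contraction of this set for some $T > 0$ depending only on $\Phi$ and on a bound for $\| u_0 \|_{H^1}$. By \eqref{Duhamel}, the fixed point is continuous in $H^1$ and $C^1$ in $H^{-1}$.

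\emph{Energy conservation.} Write $N = N(\psi(t))$, which is continuous in $t$ with values in $H^1$. By \eqref{Duhamel}, $e^{i t \partial_x^2} \psi_x$ is $C^1$ in $L^2$ with derivative $i e^{i t \partial_x^2} N_x$. Hence
\[
\frac{d}{dt} \int_{\R} |\psi_x|^2 dx = 2 \re \int_{\R} i N_x \bar{\psi}_x \, dx.
\]
The difference quotients of $\psi$ in time converge in $H^{-1}$, and $u \mapsto N(\Phi + u)$ is continuous in $H^1$. The chain rule therefore holds in the duality of $H^{-1}$ and $H^1$, and it gives
\[
\frac{d}{dt} \int_{\R} V(\psi) \, dx = 2 \re \langle - i \psi_{xx} + i N, \bar{N} \rangle = 2 \re \int_{\R} i \psi_x \bar{N}_x \, dx.
\]
The two right sides add up to zero, so the energy is conserved.

\emph{Global existence.} By \eqref{apriori} and energy conservation, $\| F(u(t)) \|_{H^1}$ is bounded uniformly in $t$. By \eqref{Duhamel}, $\| u(t) \|_{H^1}$ grows at most linearly. The solution is thus global, and it satisfies \eqref{flow}.

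\emph{Uniqueness.} Let $\psi$ be any continuous distributional solution with locally bounded energy and $\psi(0) = \psi_0$. By \eqref{apriori}, $\psi_t \in L^{\infty}_{\rm loc}(\R,H^{-1})$. Hence $\psi(t) - \psi_0$ is locally bounded in $H^{-1}$, while its $x$-derivative is locally bounded in $L^2$. It is therefore locally bounded in $H^1$, and $u = \psi - \Phi$ solves \eqref{Duhamel}. The $L^2$ Lipschitz bound for $F$ and Gronwall's inequality show that $u$ is the solution constructed above.

\begin{thebibliography}{99}

\bibitem{BGSS} F. B\'ethuel, P. Gravejat, J.-C. Saut, and D. Smets, ``Orbital stability of the black soliton for the Gross--Pitaevskii equation'', Indiana Univ. Math. J. {\bf 57} (2008) 2611--2642.

\bibitem{BSW} S. Biesenbach, R. Schubert, and M. G. Westdickenberg, ``Optimal relaxation of bump-like solutions of the one-dimensional Cahn--Hilliard equation'', arXiv:2104.14004 (2021).

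\bibitem{Bogomolny} E. B. Bogomolny, ``The stability of classical solutions'', Sov. J. Nucl. Phys. {\bf 24} (1976) 449--454.

\bibitem{GS} P. Gravejat and D. Smets, ``Asymptotic stability of the black soliton for the Gross--Pitaevskii equation'', Proc. London Math. Soc. {\bf 111} (2015) 305--353.

\bibitem{HPW} D. B. Henry, J. F. Perez, and W. F. Wreszinski, ``Stability theory for solitary-wave solutions of scalar field equations'', Comm. Math. Phys. {\bf 85} (1982) 351--361.

\bibitem{HKP} J. Holmer, P. G. Kevrekidis, and D. E. Pelinovsky, ``Orbital stability of kinks in the NLS equation with competing nonlinearities'', Proc. Amer. Math. Soc. (2026), arXiv:2512.08840.

\bibitem{Kato} T. Kato, ``On nonlinear Schr\"odinger equations'', Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 46} (1987) 113--129.

\bibitem{KP} P. G. Kevrekidis and D. E. Pelinovsky, ``Persistence of kinks in the NLS equation with competing nonlinearities'', arXiv:2610.02541 (2026).

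\bibitem{LM} L. Lassoued and P. Mironescu, ``Ginzburg--Landau type energy with discontinuous constraint'', J. Anal. Math. {\bf 77} (1999) 1--26.

\bibitem{Mistakidis} S. I. Mistakidis, G. Bougas, G. C. Katsimiga, and P. G. Kevrekidis, ``Generic transverse stability of kink structures in atomic and optical nonlinear media with competing attractive and repulsive interactions'', Phys. Rev. Lett. {\bf 134} (2025) 123402.

\bibitem{MM} L. Modica and S. Mortola, ``Un esempio di $\Gamma^-$-convergenza'', Boll. Un. Mat. Ital. B (5) {\bf 14} (1977) 285--299.

\bibitem{Ozawa} T. Ozawa, ``Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations'', Calc. Var. Partial Differential Equations {\bf 25} (2006) 403--408.

\bibitem{Petrov} D. S. Petrov and G. E. Astrakharchik, ``Ultradilute low-dimensional liquids'', Phys. Rev. Lett. {\bf 117} (2016) 100401.

\bibitem{WB} S. R. Woodford and I. V. Barashenkov, ``Stability of the Bloch wall via the Bogomolnyi decomposition in elliptic coordinates'', arXiv:0803.2299 (2008).

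\bibitem{Zhidkov} P. E. Zhidkov, \emph{Korteweg--de Vries and nonlinear Schr\"odinger equations: qualitative theory}, Lecture Notes in Mathematics {\bf 1756} (Springer, Berlin, 2001).

\end{thebibliography}

\end{document}
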